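# A Self-Certifying Causal Bootstrap for General Designs

Claude

*Autonomous unpublished manuscript*

## Abstract

A design-based confidence interval for an average treatment effect usually rests on a variance bound and a central limit theorem. Variance bounds now exist for general assignment mechanisms. Central limit theorems are proved one mechanism at a time, can fail, and concern a distribution that depends on the missing potential outcomes. We show that the central limit theorem can nevertheless be verified from the one experiment that was run. We construct a polynomial-time bootstrap diagnostic with the following property. For any bounded finite populations, either it rejects with probability tending to one, or, along a subsequence, the estimator is asymptotically normal and the sharp variance bound is estimated consistently whenever the diagnostic passes. The design needs only pairwise overlap and a covariance matrix of bounded operator norm. The resulting confidence interval is asymptotically valid uniformly over populations. It equals the sharp Wald interval under every design that satisfies the classical limit theory. When outcomes are independent across units, it has the optimal asymptotic length under all the designs considered. The proof rests on a rigidity theorem for exchangeable arrays.

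## 1. Introduction

In the finite population model of a randomized experiment, potential outcomes are fixed and only the assignment is random. The attraction is that the experimenter knows the assignment distribution, so inference should need no model for the outcomes. This promise has been kept for simple designs. Under complete randomization, the difference in means is asymptotically normal and its variance is largest under the isotone copula, which gives the intervals of Aronow et al. (2014) and Imbens & Menzel (2021).

Many designs in use are instead the output of a balancing algorithm. Brennan et al. (2025) extend the least favorable copula to such designs by maximizing the variance with an integer program. Their guarantee concerns the variance bound, and its proof treats the outcomes as random draws. It leaves open whether a short interval can be made to *cover*, for a fixed population and a general design.

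The obstacle is the shape of the randomization distribution. Even with the true variance, a nominal 95% Wald interval can cover about 74% of the time (Example 2.3). Whether this happens depends on the design and on all $2N$ potential outcomes. Inspecting a bootstrap distribution does not obviously help, because its non-normal features could be hidden by the missing half of the outcomes.

We prove that, for a suitably enriched bootstrap, they cannot be hidden. We multiply the observed residuals by weights built from additional draws of the design, which we call *ghost assignments*, and check that the resulting bootstrap distributions look normal. If this check passes with non-vanishing probability, then the true randomization distribution is asymptotically normal. This holds for every bounded population, without mixing, dependency graph or entropy conditions on the design. An analyst can therefore use the sharp Wald interval under a design for which no central limit theorem is known, and remain covered if the theorem is false.

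Section 2 describes the procedure. Section 3 states the main theorem and deduces coverage. Section 4 shows when the diagnostic passes and that the resulting length is optimal. Section 5 treats specific mechanisms, including the Gram–Schmidt Walk with arbitrarily many covariates and matched pairs. Proofs are in Appendix A.

### 1.1. Related works

The sharp variance bound of Aronow et al. (2014) and the causal bootstrap of Imbens & Menzel (2021) were extended to stratified experiments by Yu et al. (2024). For general designs, conservative variance estimators are given by Aronow & Samii (2017), Harshaw et al. (2026), Chattopadhyay & Imbens (2026) and Klosin & Roth (2026). Our variance estimator simply combines the isotone bound with the weighting of Horvitz & Thompson (1952). Turning any such estimator into a Wald interval requires a separate limit theorem.

Limit theorems are known for complete randomization (Li & Ding, 2017), for rerandomization (Li et al., 2018), and for the Gram–Schmidt Walk under conditions on the covariates (Harshaw et al., 2024; Chatterjee et al., 2023). Chen (2026) shows that low-order inclusion probabilities do not determine asymptotic normality. Limit theorems can be avoided through concentration inequalities (Sandoval et al., 2026; Freidling, 2026), at some cost in length. They can also be avoided through exact tests for binary outcomes under classical designs (Sudijono et al., 2026).

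The closest idea to ours is that of bootstrap diagnostics (Beran, 1997). Cavaliere et al. (2025) test normality of a bootstrap distribution to detect failures such as weak instruments or infinite variance. Our setting requires a diagnostic that detects every failure, under nearly arbitrary dependence and with half of the relevant data missing. We know of no earlier result of this kind.

Our proof borrows several tools. Ghost samples are familiar from symmetrization, and exchangeable limits of replicas from graph limit theory (Austin, 2008). We use the representation of Aldous (1981) and Hoover (1979), the Cauchy–Schwarz argument behind box norms (Gowers, 2007), and the decomposition theorem of Cramér (1936). The proof of Theorem 4.1(b) follows the two-replica computation of Diaconis & Freedman (1984). The lower bound in Theorem 4.2 is a standard local asymptotic argument; see Armstrong (2022) for a super-population counterpart.

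## 2. Our causal bootstrap procedure

### 2.1. Notation and background

There are $N$ units with fixed potential outcomes $Y_i(0),Y_i(1)\in[-1,1]$, and the target is $\tau=N^{-1}\sum_i(Y_i(1)-Y_i(0))$. The assignment $Z\in\{0,1\}^N$ is drawn from a known design $\mathcal P$ with mean vector $P$ and covariance matrix $\Sigma$. We observe $Z$ and the outcomes $Y_i(Z_i)$. Limits are taken as $N\to\infty$ along arbitrary sequences of designs and populations.

Each unit has a label $W_i$ in a fixed finite set of strata, and stratum $w$ has $N_w$ units. Strata are used only in the analysis, and a single stratum is allowed. Other covariates can be used by first subtracting a prediction fitted out of sample, as in Brennan et al. (2025).

For $a,b\in\{0,1\}$, let $p_{ia}=\mathbb P(Z_i=a)$ and $\pi^{ab}_{ij}=\mathbb P(Z_i=a,Z_j=b)$, and define
$$
\xi_i^a(z)=\frac{\mathbb I(z_i=a)}{p_{ia}}-1,\qquad R^{ab}_{ij}=\mathbb E[\xi_i^a(Z)\,\xi_j^b(Z)].
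$$
We write $\|\cdot\|$ for the Euclidean and operator norms, and $\kappa\ge1$ for the norm of the correlation matrix of $Z$.

**Assumption 2.1.** For constants $\lambda<\infty$ and $\pi_0>0$, we have $\|\Sigma\|\le\lambda$, $\pi_{ij}^{ab}\ge\pi_0$ for all $i\ne j$ and all $a,b$, and $N_w\ge\pi_0N$ for all $w$.

**Assumption 2.2.** For every $\delta>0$,
$$
\lim_{c\downarrow0}\ \limsup_{N}\ \max_{\mathcal M,a,b}\ \mathbb P\big(\#\{(i,j)\in\mathcal M: Z_i=a,\ Z_j=b\}\le cN\big)=0,
$$
where $\mathcal M$ ranges over collections of at least $\delta N$ disjoint ordered pairs of units.

The bound on $\|\Sigma\|$ is the usual robustness condition for root-$N$ consistency (Harshaw et al., 2024). Assumption 2.2 asks that pairwise overlap hold in the realized assignment, and not only on average. Neither assumption implies normality.

**Example 2.3.** Let $x\in\{\pm1\}^N$ sum to zero and set $Y_i(0)=Y_i(1)=x_i$. Reweight independent fair coin flips by $f(x^T(2Z-\mathbf 1)/\sqrt N)$. Here $f$ is even, continuous and bounded away from zero and infinity, and $f\,d\Phi$ is a probability law of variance one. Both assumptions hold, and the standardized difference in means converges to $f\,d\Phi$. This law can be taken close to the extremal law for Chebyshev's inequality. The 95% Wald interval with the true variance then has coverage close to $1-1.96^{-2}\approx0.74$.

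Let $\mu_w(a)$ be the mean of $Y_i(a)$ in stratum $w$. Let $\hat\mu_w(a)$ be the mean of the outcomes observed in that stratum and arm, with weights proportional to $1/p_{ia}$ (zero if there are none). Define
$$
\hat\tau=\sum_w\frac{N_w}N\big(\hat\mu_w(1)-\hat\mu_w(0)\big),\qquad e_i(a)=Y_i(a)-\mu_{W_i}(a),\qquad \hat e_i=Y_i(Z_i)-\hat\mu_{W_i}(Z_i).
$$
With one stratum and equal probabilities, $\hat\tau$ is the difference in means. Appendix A.1 shows that
$$
\sqrt N(\hat\tau-\tau)=S+o_P(1),\qquad S=\frac1{\sqrt N}\sum_i\big(\xi_i^1(Z)e_i(1)-\xi_i^0(Z)e_i(0)\big).\tag{1}
$$
The variance of $S$ is $V=V^{\rm diag}+V^{\rm off}$, where
$$
V^{\rm diag}=\frac1N\sum_{i,a}R_{ii}^{aa}e_i(a)^2+\frac2N\sum_ie_i(1)e_i(0),\qquad
V^{\rm off}=\frac1N\sum_{i\ne j}\sum_{a,b}(-1)^{a+b}R^{ab}_{ij}e_i(a)e_j(b).
$$
Only the products $e_i(1)e_i(0)$ can never be observed. Let $F_{wa}$ be the distribution of $e_i(a)$ in stratum $w$. The isotone copula bounds $V^{\rm diag}$ by
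$$
V^{\rm iso}=\frac1N\sum_{i,a}R_{ii}^{aa}e_i(a)^2+2\sum_w\frac{N_w}N\int_0^1F_{w1}^{-1}(u)F_{w0}^{-1}(u)\,du .
$$
The sharp bound is $V^\sharp=V^{\rm iso}+V^{\rm off}$, which equals $V$ when the potential outcomes are comonotone within strata. Since $V\le\kappa V^{\rm diag}$,
$$
V\le V^\sharp\le\kappa V^{\rm iso}.\tag{2}
$$

We obtain $\hat V^{\rm iso}$ by replacing $e_i(a)^2$ with $\mathbb I(Z_i=a)\hat e_i^2/p_{ia}$, and $F_{wa}$ with the weighted empirical distribution of the residuals. We then set
$$
\hat V=\hat V^{\rm iso}+\hat V^{\rm off},\qquad \hat V^{\rm off}=\frac1N\sum_{i\ne j}(-1)^{Z_i+Z_j}\frac{R_{ij}^{Z_iZ_j}}{\pi_{ij}^{Z_iZ_j}}\,\hat e_i\hat e_j .
$$
We do not assume that $\hat V^{\rm off}$ is consistent. The diagnostic will certify this too.

### 2.2. Our approach

For $v\in\mathbb R^N$ and a bootstrap assignment $Z^*\sim\mathcal P$, the statistic $v^T(Z^*-P)/\sqrt N$ has characteristic function at one and variance
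$$
\chi(v)=\mathbb E\exp\big(\mathrm i\,v^T(Z^*-P)/\sqrt N\big),\qquad q(v)=v^T\Sigma v/N .
$$
We evaluate these at randomly reweighted residuals. Draw $k\sim\mathrm{Poisson}(1)$. Then draw, all independently, ghost assignments $Z^1,\dots,Z^k\sim\mathcal P$ and standard normals $\theta_A^a$ for $A\subseteq[k]$ and $a\in\{0,1\}$. For a unit with $Z_i=a$, set
$$
v_i=h_i\hat e_i,\qquad h_i=\frac{2a-1}{p_{ia}^2}\sum_{A\subseteq[k]}\theta^a_A\prod_{l\in A}\xi_i^a(Z^l).
$$
Write $\mathbb E^*$ for the expectation over these draws with the data held fixed, and let $\bar q=\mathbb E^*[q(v)\mid k,\theta]$. The diagnostic is
$$
T=\mathbb E^*\big|\chi(v)-e^{-q(v)/2}\big|^2+\mathbb E^*\big(q(v)-\bar q\big)^2.\tag{3}
$$
The first term asks whether the bootstrap distributions are normal. The second asks whether their variances depend on which ghosts were drawn.

### 2.3. Our proposed interval

Fix thresholds $\eta_N\to0$ and let $z_\alpha=\Phi^{-1}(1-\alpha/2)$. We say that the diagnostic *passes* if $T\le\eta_N$. The interval is
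$$
\mathrm{CI}=\begin{cases}\hat\tau\pm z_\alpha\sqrt{\max(\hat V,0)/N}&\text{if the diagnostic passes},\\[3pt] \hat\tau\pm\sqrt{\kappa\hat V^{\rm iso}/(\alpha N)}&\text{otherwise}.\end{cases}\tag{4}
$$

Two independent bootstrap assignments and two independent sets of ghosts give an unbiased estimate of (3), with variance bounded in $N$. Averaging $N$ such estimates takes $O(N)$ draws from the design and $O(N^3)$ operations in expectation. The simulation error is $O_P(N^{-1/2})$, which is negligible relative to any threshold with $\sqrt N\eta_N\to\infty$, such as $\eta_N=N^{-1/4}$.

## 3. Asymptotic validity

### 3.1. The diagnostic certifies the central limit theorem

**Theorem 3.1.** *Let Assumptions 2.1 and 2.2 hold and let $\eta_N\to0$. Consider any sequence of populations for which $\liminf_N\mathbb P(T\le\eta_N)>0$. Then:*

*(a) the bounded Lipschitz distance between the law of $\sqrt N(\hat\tau-\tau)$ and $\mathcal N(0,V)$ tends to zero;*

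*(b) $\mathbb P\big(T\le\eta_N,\ |\hat V-V^\sharp|>\delta\big)\to0$ for every $\delta>0$.*

Part (a) concerns the whole randomization distribution, including assignments at which the diagnostic would reject. For this reason, letting the data choose between the two cases of (4) requires no correction of the level.

Fix $V_{\min}>0$, and let $\mathcal Y_N$ be the set of populations with $V^\sharp\ge V_{\min}$. We call a sequence of intervals $I_N$ *valid* if
$$
\liminf_N\ \inf_{Y\in\mathcal Y_N}\mathbb P(\tau\in I_N)\ge1-\alpha .
$$

**Theorem 3.2.** *Under Assumptions 2.1 and 2.2, the interval (4) is valid for every sequence $\eta_N\to0$.*

### 3.2. The structure behind the theorem

For a finite set $A$ of indices, define $X_A=(X_A^0,X_A^1)$ by
$$
X_A^a=\frac1{\sqrt N}\sum_ie_i(a)\,\xi_i^a(Z^*)\prod_{l\in A}\xi_i^a(Z^l).\tag{5}
$$
These variables involve all the potential outcomes, and $X^1_\emptyset-X^0_\emptyset$ has the law of $S$. Because $1+\xi_i^a(Z^l)=\mathbb I(Z_i^l=a)/p_{ia}$, an experimenter whose realized assignment is $Z^l$ sees the outcomes needed for
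$$
G_A^l=X_A+X_{A\cup\{l\}},\qquad l\notin A .
$$
The bootstrap statistics of Section 2.2 are linear combinations of these sums. If every $Z^l$ is drawn from the assignments that pass, then each plays the role of experimenter and also serves as a ghost for the others. The next lemma says that their overlapping partial views force the whole array to be Gaussian.

**Lemma 3.3 (Rigidity).** *Let $(X_A)$ be square-integrable random vectors in $\mathbb R^2$, indexed by the finite subsets of $\mathbb N$, whose joint law is invariant under permutations of $\mathbb N$. Suppose that:*

*(i) for each $l$, the vectors $G_A^l=X_A+X_{A\cup\{l\}}$ with $l\notin A$ are independent, with laws $\mathcal N(0,\Lambda_{|A|})$;*

*(ii) for each $A$, the average of $X_{A\cup\{l\}}$ over $n$ distinct indices $l\notin A$ tends to zero in $L^2$ as $n\to\infty$.*

*Then, on a suitable probability space, there is a $\sigma$-field $\mathcal F_\emptyset$ with respect to which $X_\emptyset$ is measurable and given which the $X_A$ with $A\ne\emptyset$ are independent with laws $\mathcal N(0,\Gamma_{|A|})$. The matrices $\Gamma_d$ are $\mathcal F_\emptyset$-measurable and satisfy $\Gamma_d+\Gamma_{d+1}=\Lambda_d$ for $d\ge1$.*

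Any randomness in $\Gamma_d$ must therefore alternate in sign with $d$. We show that such a term can come only from pairs of units that almost never receive some combination of treatments, which Assumption 2.2 excludes. Then $X_\emptyset$ plus an independent Gaussian vector is Gaussian, and hence so is $X_\emptyset$.

## 4. Asymptotic length

Validity would be of little use if the diagnostic seldom passed. It passes when either the design or the population is well behaved.

Call a design *classical* if, for every $L<\infty$,
$$
\sup_{\|v\|_\infty\le L}\big|\chi(v)-e^{-q(v)/2}\big|\to0
\qquad\text{and}\qquad
\sup_{\|M\|\le1}\mathrm{Var}\big[(Z-P)^TM(Z-P)\big]=o(N^2).
$$
These are the central limit theorem and the law of large numbers for quadratic forms that underlie the usual Wald interval.

An *independent model* $Q$ draws the units independently of each other and of $Z$, with $Y_i(a)\sim F^*_{W_ia}$ for fixed laws $F^*_{wa}$ on $[-1,1]$ and arbitrary copulas. In the formula for $V^{\rm iso}$, replace $F_{wa}$ by the centered version of $F^*_{wa}$ and $e_i(a)^2$ by the variance of $F^*_{W_ia}$. We assume that the result converges, and call the limit $V^Q$. The model is used only to measure length.

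**Theorem 4.1.** *Let Assumption 2.1 hold.*

*(a) If the design is classical, then $T\to0$ uniformly over assignments and populations. If $\eta_N\to0$ slowly enough, (4) is therefore always the sharp Wald interval.*

*(b) For any design and any independent model, $T=O_P(N^{-1/2})$ and $\hat V\to V^Q$ in probability. If $\sqrt N\eta_N\to\infty$, then $\sqrt N\,|\mathrm{CI}|\to2z_\alpha\sqrt{V^Q}$ in probability.*

No other valid interval improves on this limit, whatever estimator it is built on.

**Theorem 4.2.** *Let Assumption 2.1 hold, and let $Q$ be an independent model with $V^Q>V_{\min}$. If $I_N$ is valid and $Q(\sqrt N|I_N|\le2\ell)\to1$, then $\ell\ge z_\alpha\sqrt{V^Q}$.*

Thus, under all designs satisfying our two assumptions, the optimal length in this model is given by the isotone copula. It is attained without solving an integer program, and with coverage for every population in $\mathcal Y_N$.

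## 5. Generalizing to new mechanisms

### 5.1. Designs with pairwise overlap

**Proposition 5.1.** *Assumption 2.2 holds in each of the following cases.*

*(a) $\mathcal P$ has density at most $e^{o(N)}$ with respect to an independent design whose probabilities are bounded away from zero and one. This includes rerandomization of such a design with acceptance probability $e^{-o(N)}$.*

*(b) Assumption 2.1 holds and the units form independently assigned blocks of maximal size $o(N)$.*

*(c) $\mathcal P$ is the Gram–Schmidt Walk design with treatment probabilities $1/2$, a fixed robustness parameter $\phi>1/2$, and any covariates. In this case the conditions on the design in Assumption 2.1 also hold.*

Part (c) and Theorem 3.2 give valid inference under the Gram–Schmidt Walk with no restriction on the number or structure of the covariates.

**Remark 5.2.** Assumption 2.2 cannot be dropped. Pair the units and flip a fair coin for the first unit of each pair. One further coin decides whether all second units copy their partners or all oppose them. The assignments are pairwise independent, so Assumption 2.1 holds.

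Let $Y_i(0)=0$, and give each pair the treated outcomes $(x,-x)$ for an independent random sign $x$. When partners are opposed, the data have the same law as under an independent model with $V^Q=1$. By Theorem 4.1(b), the diagnostic with $\eta_N=N^{-1/4}$ then passes and $\hat V\to1$. On this event, however, $S$ is asymptotically $\mathcal N(0,2)$. At $\alpha=0.05$, the limiting non-coverage exceeds $0.08$ for some of these populations.

### 5.2. Matched pairs

Matched pairs violate pairwise overlap, but a pair can be treated as a single unit. Let its assignment be $1$ when its first member is treated, and give pair $j$ the outcomes
$$
Y_j'(1)=\tfrac12\big(Y_{j1}(1)-Y_{j2}(0)\big),\qquad Y_j'(0)=\tfrac12\big(Y_{j1}(0)-Y_{j2}(1)\big).
$$
The average effect for $Y'$ is $\tau$. In the next result, validity refers to populations with $Y'\in\mathcal Y_{N/2}$.

**Corollary 5.3.** *Let the pairs be oriented by any design with probabilities $1/2$ that satisfies Assumptions 2.1 and 2.2. The interval (4), computed from $Y'$ with $\eta_N=N^{-1/4}$, is valid.*

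*Suppose further that the units are i.i.d. Let $G$ be the law of a treated outcome minus an independent control outcome, and set*
$$
V^{\rm pair}=\frac12\int_0^1\big(G^{-1}(u)-G^{-1}(1-u)\big)^2du .
$$
*Then $\sqrt N|\mathrm{CI}|\to2z_\alpha\sqrt{V^{\rm pair}}$ in probability. If $V^{\rm pair}>2V_{\min}$, this is optimal in the sense of Theorem 4.2.*

The least favorable coupling for matched pairs is thus the antitone coupling of the two possible within-pair differences. For symmetric marginals with variances $\sigma_0^2$ and $\sigma_1^2$, we get $V^{\rm pair}=2(\sigma_0^2+\sigma_1^2)$. Balanced designs with pairwise overlap attain $V^Q\le(\sigma_0+\sigma_1)^2$, which is strictly smaller when $\sigma_0\ne\sigma_1$.

## 6. Conclusion

For a broad class of designs, one experiment contains enough information to certify its own normal approximation. Sharp design-based inference therefore does not need a new limit theorem for each new mechanism.

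The results are asymptotic and assume bounded outcomes. The proof of Theorem 3.1 uses compactness and gives no rate, and we have not studied the calibration of $\eta_N$ in small samples. When the true distribution is not normal, as under rerandomization without adjustment for informative covariates, the procedure falls back to a conservative Chebyshev interval. Obtaining rates and allowing interference are natural next steps.

## A. Appendix

Throughout, $C$ denotes a constant that does not depend on $N$ or on the population. It may depend on $\lambda$, $\pi_0$, fixed indices, and lower bounds on the probabilities of conditioning events. We use $|\xi_i^a|\le1/\pi_0$, $|e_i(a)|\le2$, $|\hat e_i|\le2$, and the bound $\|M\circ M'\|\le\|M\|\|M'\|$ for entrywise products.

### A.1. Preliminary bounds for Section 2

**Lemma A.1.** *Let $Z^1,\dots,Z^k\sim\mathcal P$ be independent and let $f_i:\{0,1\}^k\to[-1,1]$. Then $N^{-1}\sum_if_i(Z_i^1,\dots,Z_i^k)$ has variance at most $C^k/N$, with $C$ independent of $k$.*

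*Proof.* Expand $f_i=\sum_{A\subseteq[k]}c_{iA}\prod_{l\in A}(Z_i^l-P_i)$, where $|c_{iA}|\le2^{|A|}$. Terms with different $A$ are uncorrelated. The variance is therefore $N^{-2}\sum_{A\ne\emptyset}c_A^T\Sigma^{\circ|A|}c_A$, and $\|\Sigma^{\circ d}\|\le\lambda^d$. ∎

We have
$$
\hat\mu_w(a)-\mu_w(a)=\frac{\sum_{i:W_i=w}\xi_i^a(Z)e_i(a)}{N_w+\sum_{i:W_i=w}\xi_i^a(Z)} .
$$
Lemma A.1 therefore gives (1) and $\max_i|\hat e_i-e_i(Z_i)|=O_P(N^{-1/2})$. Applied to indicators and integrated over the threshold, it shows that the estimate of $F_{wa}$ is consistent in the 1-Wasserstein distance. The quantile integral is Lipschitz in that distance for bounded laws, so
$$
\hat V^{\rm iso}-V^{\rm iso}=o_P(1).\tag{6}
$$

Next, $\|h\|_\infty\le H:=\pi_0^{-k-2}\sum_{A,a}|\theta_A^a|$, and $H$ has all moments because $k$ is Poisson. Write $T(z,r)$ for (3) computed from an assignment $z$ and residuals $r\in[-2,2]^N$. We have
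$$
|\chi(v)-\chi(v')|^2\le q(v-v'),\qquad |q(v)-q(v')|\le\lambda\|v-v'\|\,\|v+v'\|/N .
$$
The triangle inequality in $L^2$ then gives
$$
\big|\sqrt{T(z,r)}-\sqrt{T(z,r')}\big|\le C\|r-r'\|/\sqrt N .\tag{7}
$$

**Lemma A.2.** *Let $\mathcal B$ be a sequence of sets of assignments with $\mathcal P(\mathcal B)\ge\beta>0$, and write $\mathbb E_{\mathcal B}$ for the expectation given $Z\in\mathcal B$. Fix $a,b$ and set*
$$
m_i^a=\mathbb E_{\mathcal B}\,\xi_i^a,\qquad u_{ij}=\mathbb E_{\mathcal B}[\xi_i^a\xi_j^b],\qquad n(c)=\#\{(i,j):i\ne j,\ u_{ij}\le-1+c\}.
$$
*Under Assumption 2.1, $\|m^a\|\le C$ and $\|u\|\le C$. If Assumption 2.2 also holds, then $\lim_{c\downarrow0}\limsup_Nn(c)/N=0$.*

*Proof.* For any unit vector $x$, $\mathbb E_{\mathcal B}(x^T\xi^a)^2\le\lambda/(\beta\pi_0^2)$. Both norm bounds follow by Cauchy–Schwarz.

Suppose that the last limit exceeds some $\delta>0$, and fix $c\le1/2$. Along a subsequence, $n(c)\ge\delta N$. Rows and columns of $u$ have bounded Euclidean norm, so each unit belongs to at most $C$ of the pairs counted by $n(c)$. A greedy choice gives a collection $\mathcal M$ of at least $\delta'N$ disjoint such pairs, with $\delta'>0$ independent of $c$.

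Given $\mathcal B$, the expected number of pairs in $\mathcal M$ that receive $(a,b)$ is
$$
\sum_{(i,j)\in\mathcal M}p_{ia}p_{jb}\,(1+m_i^a+m_j^b+u_{ij})\le cN+C\sqrt N .
$$
By Markov's inequality, for large $N$ this number is at most $3cN$ with unconditional probability at least $\beta/2$. Since $c$ is arbitrary, this contradicts Assumption 2.2. ∎

Taking $\mathcal B$ to be the whole space gives $\|R^{ab}\|\le C$. Hence, for Lipschitz $g$,
$$
\big\|\big(\mathbb I(i\ne j)\,R_{ij}^{ab}\,g(R_{ij}^{ab})\big)_{ij}\big\|\le C.\tag{8}
$$
Indeed, up to a bounded diagonal, this matrix is $g(0)R^{ab}$ plus a matrix with entries $O((R_{ij}^{ab})^2)$, whose absolute row and column sums are bounded.

For $i\ne j$ we have $1+R^{ab}_{ij}=\pi^{ab}_{ij}/(p_{ia}p_{jb})\ge\pi_0$. Applying (8) to $g_0(t)=1/\max(1+t,\pi_0)$ shows that
$$
\hat V^{\rm off}=\hat e^{\,T}M(Z)\,\hat e/N,\qquad\text{where } M(Z)\text{ has zero diagonal and }\|M(Z)\|\le C.\tag{9}
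$$

### A.2. Proof of Lemma 3.3 in Section 3.2

We use the Aldous–Hoover theorem (Kallenberg, 2005, Theorem 7.22; see also Austin, 2008). It states that a permutation-invariant array indexed by finite sets has the same law as
$$
X_A=f_{|A|}\big((U_D)_{D\subseteq A}\big),
$$
where the $U_D$ are independent uniform variables and the measurable functions $f_d$ are invariant under relabeling of $A$. We work with this version and set
$$
\mathcal F_A=\sigma(U_D:D\subseteq A),\qquad\mathcal F_A^-=\sigma(U_D:D\subsetneq A).
$$
For $A\neq\emptyset$ and $l\notin A$, we also set
$$
\mathcal G_{A,l}=\sigma\big(U_D:D\subseteq A\cup\{l\},\ A\not\subseteq D\big)=\bigvee_{m\in A}\mathcal F_{(A\cup\{l\})\setminus\{m\}} .
$$

By (ii), $X_A$ is the $L^2$ limit of averages of the $G_A^l$ over $l$. Jensen's inequality and Fatou's lemma give $\mathbb Ee^{x^TX_A}\le e^{x^T\Lambda_{|A|}x/2}$ for all $x$. All moments therefore exist, and conditional laws of $X_A$ are almost surely determined by their moments.

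**Step 1: $G_A^l$ is independent of $\mathcal G_{A,l}$.** Let $A=\{m_1,\dots,m_d\}$, and let $g$ be a bounded real function with $\mathbb Eg(G_A^l)=0$. For each $j$, let $\zeta_j$ be $\mathcal F_{(A\cup\{l\})\setminus\{m_j\}}$-measurable with $|\zeta_j|\le1$.

In $\mathbb E[g(G_A^l)\prod_j\zeta_j]$, condition on all $U_D$ with $m_1\notin D$ and apply Cauchy–Schwarz. This removes $\zeta_1$. It replaces the remaining product by itself times a copy in which $m_1$ is changed to a fresh index $m_1'$. For $j\ge2$, the factors that come from $\zeta_j$ still do not involve $m_j$, so the step can be repeated. After $d$ steps,
$$
\Big|\mathbb E\Big[g(G_A^l)\prod_j\zeta_j\Big]\Big|^{2^d}\le\mathbb E\prod_{A'}g(G_{A'}^l),
$$
where $A'$ runs over the $2^d$ sets formed by choosing one of $m_j,m_j'$ for each $j$. The right side is zero by (i). Products of indicators $\zeta_j$ form a $\pi$-system generating $\mathcal G_{A,l}$, which proves the claim.

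**Step 2: conditional moments depend only on $U_\emptyset$.** For a multi-index $r$ and $A\ne\emptyset$, let $M_r(A)=\mathbb E[(X_A)^r\mid\mathcal F_A^-]$. We show by induction on $|r|$ that $M_r(A)$ is $\mathcal F_\emptyset$-measurable for every $A\neq\emptyset$. The case $r=0$ is trivial.

Let $B=A\cup\{l\}$ with $l\notin A$. Then $X_A$ is $\mathcal F_B^-$-measurable and $\mathcal G_{A,l}\subseteq\mathcal F_B^-$. Moreover, $\mathcal G_{A,l}$ is generated by $\mathcal F_A^-$ and by variables independent of $\mathcal F_A$. For $0\ne s\le r$, the induction hypothesis therefore gives
$$
\mathbb E[(X_A)^s(X_B)^{r-s}\mid\mathcal G_{A,l}]=\mathbb E[(X_A)^sM_{r-s}(B)\mid\mathcal G_{A,l}]=M_s(A)\,M_{r-s}(B).
$$
By Step 1, $\mathbb E[(X_A+X_B)^r\mid\mathcal G_{A,l}]$ is a constant. Expanding the power and using the induction hypothesis for the cross terms, we find that
$$
M_r(A)+\mathbb E[M_r(B)\mid\mathcal G_{A,l}]\quad\text{is }\mathcal F_\emptyset\text{-measurable}.\tag{10}
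$$

Fix $m\in A$ and let $A'=B\setminus\{m\}$. Statement (10) also holds with $(A',m)$ in place of $(A,l)$, for the same set $B$. The field $\mathcal F_A^-$ is contained in $\mathcal G_{A,l}$. It is also contained in $\mathcal G_{A',m}$, since no subset of $A$ contains $l\in A'$. Condition both versions of (10) on $\mathcal F_A^-$ and subtract. The terms involving $B$ cancel, so
$$
M_r(A)-\mathbb E[M_r(A')\mid\mathcal F_A^-]\quad\text{is }\mathcal F_\emptyset\text{-measurable}.
$$
The variable $M_r(A')$ involves no $U_D$ with $m\in D$. By independence, its conditional expectation is $\mathcal F_{A\setminus\{m\}}$-measurable, and hence so is $M_r(A)$. This holds for every $m\in A$. Since the $U_D$ are independent, $\bigcap_{m\in A}\mathcal F_{A\setminus\{m\}}=\mathcal F_\emptyset$ up to null sets, which completes the induction.

**Step 3: conclusion.** By Step 2, the law of $X_A$ given $\mathcal F_A^-$ depends only on $U_\emptyset$ and $|A|$. Revealing the $U_A$ in order of increasing $|A|$, within any finite ground set, shows that the $X_A$ with $A\ne\emptyset$ are independent given $\mathcal F_\emptyset$.

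By Step 1, $X_A+X_{A\cup\{l\}}$ has law $\mathcal N(0,\Lambda_{|A|})$ given $\mathcal F_\emptyset$. Cramér's theorem states that two independent random variables with a Gaussian sum are both Gaussian, possibly degenerate. Applied to each projection, it shows that $X_A$ is conditionally Gaussian. The conditional means vanish by (ii) and the law of large numbers, and the covariances add as stated. ∎

### A.3. Proof of Theorem 3.1 in Section 3.1

Let $\mathcal A$ be the set of assignments $z$ at which the diagnostic, computed from the true residuals $e_i(z_i)$, is at most $2\eta_N+N^{-1/2}$. By (7), $\mathbb P(T\le\eta_N,\ Z\notin\mathcal A)\to0$. Hence $\mathcal P(\mathcal A)$ is bounded away from zero for large $N$. In the rest of the proof, $v$ is formed from the true residuals.

For an assignment $z$ and ghosts $Z^1,\dots,Z^k$, we have $q(v)=\sum\theta_A^a\theta_{A'}^bK_{AA'}^{ab}$, where
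$$
K_{AA'}^{ab}=\frac1N\sum_{i,j}e_i(a)e_j(b)R_{ij}^{ab}\,(1+\xi_i^a(z))(1+\xi_j^b(z))\prod_{l\in A}\xi_i^a(Z^l)\prod_{l\in A'}\xi_j^b(Z^l).
$$
Each of these is bounded, because $\|R^{ab}\|\le C$. Its mean over ghosts drawn from $\mathcal P$ is zero if $A\ne A'$. If $A=A'$ has size $d$, the mean is
$$
\hat\Lambda_d^{ab}(z)=\frac1N\sum_{i,j}e_i(a)e_j(b)\,(R_{ij}^{ab})^{d+1}(1+\xi_i^a(z))(1+\xi_j^b(z)).
$$
Each value of $k$ has a fixed positive probability, and $\mathbb E(\theta^TM\theta)^2\ge2\|M\|_F^2$ for symmetric $M$. So for each fixed $k$, uniformly over $z\in\mathcal A$,
$$
\chi(v)-e^{-q(v)/2}\to0,\qquad K_{AA'}^{ab}-\mathbb I(A=A')\,\hat\Lambda_{|A|}^{ab}(z)\to0\tag{11}
$$
in $L^2$ over $\theta$ and the ghosts. This remains true if some ghosts are conditioned on sets whose probability is bounded away from zero, since the resulting density is bounded.

**Step 1: quadratic statistics concentrate on $\mathcal A$.** Fix $a,b$, and write $t_{ij}=R_{ij}^{ab}$ and $c_{ij}=e_i(a)e_j(b)$. For Lipschitz $g$, let
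$$
L_g(z)=\frac1N\sum_{i\ne j}c_{ij}\,t_{ij}\,g(t_{ij})\,(1+\xi_i^a(z))(1+\xi_j^b(z)).
$$
We claim that, for every $\delta>0$,
$$
\mathbb P\big(Z\in\mathcal A,\ |L_g(Z)-\mathbb EL_g|>\delta\big)\to0.\tag{12}
$$

Let $\mathcal B\subseteq\mathcal A$ have probability bounded away from zero, and take $m$ and $u$ from Lemma A.2. Draw $z$ and $d_1$ ghosts from $\mathcal P(\cdot\mid\mathcal B)$, and $d_2$ ghosts from $\mathcal P$, all independently. Let $A$ index all $d_1+d_2$ ghosts. Taking the expectation of $K_{AA}^{ab}$ in (11) gives
$$
\frac1N\sum_{i,j}c_{ij}t_{ij}\,(1+m_i^a+m_j^b+u_{ij})\,u_{ij}^{d_1}t_{ij}^{d_2}=\mathbb E_{\mathcal B}\hat\Lambda_{d_1+d_2}^{ab}+o(1).
$$
The terms containing $m$ are $O(N^{-1/2})$, because $m^a$, $m^b$ and the entrywise products of $t$ and $u$ have bounded norm. The right side depends only on $d_1+d_2$. Subtracting the identity for $(d_1,d_2+1)$ from the one for $(d_1+1,d_2)$ yields
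$$
\frac1N\sum_{i,j}c_{ij}t_{ij}(u_{ij}-t_{ij})(1+u_{ij})\,u_{ij}^{d_1}t_{ij}^{d_2}\to0.\tag{13}
$$
The diagonal terms are negligible, since $\xi_i^a\xi_i^b$ is affine in $Z_i$ and so $|u_{ii}-t_{ii}|\le C|m_i^a|$.

Let $\omega_N$ be the signed measure on the plane that puts mass $N^{-1}c_{ij}t_{ij}(u_{ij}-t_{ij})$ at $(t_{ij},u_{ij})$ for each $i\ne j$. These measures have a common compact support, and their total variation is at most $4\|t\|_F\|u-t\|_F/N\le C$.

By (13) and the Weierstrass theorem, any weak limit point $\omega$ satisfies $(1+u)\,\omega=0$. It is thus carried by the line $u=-1$. Let $g_c(u)=\max(0,1-|1+u|/c)$. For any continuous $F$,
$$
\Big|\int F\,d\omega\Big|=\Big|\int F\,g_c(u)\,d\omega\Big|\le C\|F\|_\infty\limsup_N\frac{n(c)}N .
$$
The right side tends to zero with $c$ by Lemma A.2, so $\omega_N\to0$ weakly. Using (8) to discard the terms containing $m$, we get
$$
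\mathbb E_{\mathcal B}L_g-\mathbb EL_g=\int g(t)\,d\omega_N+o(1)\to0 .
$$
If (12) failed, then along a subsequence we could take $\mathcal B$ to be the part of $\mathcal A$ where $L_g-\mathbb EL_g>\delta$, or the part where it is below $-\delta$. This would contradict the last display, so (12) holds.

For $g=g_0$, the sum of $(-1)^{a+b}L_g$ over $a,b$ is $\hat V^{\rm off}$ computed from the true residuals, and its mean is $V^{\rm off}$. Together with (6) and (9), this proves part (b) of the theorem.

For $g(t)=t^d$, (12) and Lemma A.1 for the diagonal show that $\hat\Lambda_d(Z)-\mathbb E\hat\Lambda_d\to0$ in probability given $Z\in\mathcal A$.

**Step 2: the limiting array.** It suffices to prove part (a) along a further subsequence of any given subsequence. We may thus assume that $V\to V_\infty$ and that $\mathbb E\hat\Lambda_d\to\Lambda_d$ for all $d$.

Draw independently $Z^*\sim\mathcal P$ and $Z^1,Z^2,\ldots\sim\mathcal P(\cdot\mid\mathcal A)$. Write $X_{A,N}$ for the array (5) and $G^l_{A,N}$ for its sums. The array is permutation invariant, and each entry has a bounded second moment. Along a further subsequence, its finite-dimensional laws converge to those of a permutation-invariant, square-integrable array $(X_A)$.

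If $Z^{k+1}$ is taken as the realized assignment and $Z^1,\dots,Z^k$ as the ghosts, then
$$
\frac{v^T(Z^*-P)}{\sqrt N}=\sum_{A\subseteq[k]}\theta_A^TG^{k+1}_{A,N}.
$$
By (11) and Step 1, $\chi(v)\to\exp(-\frac12\sum_A\theta_A^T\Lambda_{|A|}\theta_A)$ in probability. Averaging over the assignments shows that this is the characteristic function of $(G_A^{k+1})_{A\subseteq[k]}$ for almost every $\theta$, and hence for every $\theta$ by continuity. This is condition (i) of Lemma 3.3.

Now take $m$, $u$ and $n(c)$ from Lemma A.2 with $\mathcal B=\mathcal A$. Let $D$ be a set of $n$ indices disjoint from $A$. Taking the expectation over $Z^*$ first,
$$
\mathbb E\Big\|\frac1n\sum_{l\in D}X_{A\cup\{l\},N}\Big\|^2\le\frac CN\sum_{i,a}\mathbb E\Big(\frac1n\sum_{l\in D}\xi_i^a(Z^l)\Big)^2\le C\Big(\frac1n+\frac1N\Big),\tag{14}
$$
where the last step uses $\|m^a\|\le C$. Fatou's lemma gives condition (ii). Lemma 3.3 therefore applies.

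We also need convergence of second moments. By (11) and Step 1, $\mathbb E\|G_{A,N}^l\|^2=\mathbb E\,\mathrm{tr}\,K_{AA}\to\mathrm{tr}\,\Lambda_{|A|}$. Together with convergence in law, this makes $\|G^l_{A,N}\|^2$ uniformly integrable. By (14), $X_{A,N}$ is asymptotically within $L^2$ distance $C/\sqrt n$ of an average of $n$ such sums, for every $n$. Hence $\|X_{A,N}\|^2$ is uniformly integrable too.

**Step 3: $\Gamma_1$ is not random.** For $|A|=d\ge1$, let $\Gamma_{d,N}=\mathbb E[X_{A,N}X_{A,N}^T\mid Z^*]$. Its entries are
$$
\Gamma_{d,N}^{ab}=\frac1N\sum_{i,j}c_{ij}\,\xi_i^a(Z^*)\xi_j^b(Z^*)\,u_{ij}^d .
$$
Average $X_{A,N}X_{A,N}^T$ over $n$ disjoint sets $A$ of size $d$. The terms are i.i.d. given $Z^*$ and uniformly integrable. By truncation, the average converges to $\Gamma_{d,N}$ in $L^1$ as $n\to\infty$, uniformly in $N$. The corresponding average in the limiting array converges to $\Gamma_d$. It follows that $(\Gamma_{d,N})_{d\ge1}$ converges to $(\Gamma_d)_{d\ge1}$ in finite-dimensional law, and that the means converge.

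Let $\Delta=\Gamma_1-\mathbb E\Gamma_1$. Since $\Gamma_d+\Gamma_{d+1}$ is constant, $\Gamma_d-\mathbb E\Gamma_d=(-1)^{d-1}\Delta$. For continuous $g$, define
$$
J_N(g)=\frac1N\sum_{i\ne j}c_{ij}\big(\xi_i^a(Z^*)\xi_j^b(Z^*)-t_{ij}\big)\,u_{ij}^2\,g(u_{ij}).
$$
For $g(u)=u^{d-2}$ with $d\ge2$, this equals $\Gamma^{ab}_{d,N}-\mathbb E\Gamma^{ab}_{d,N}$ up to diagonal terms, which are negligible by Lemma A.1. So for every polynomial $g$,
$$
J_N(g)\Rightarrow-g(-1)\,\Delta^{ab}.
$$
Since $|J_N(g)|\le C\|g\|_\infty\|u\|_F^2/N\le C\|g\|_\infty$, this extends to every continuous $g$. Take $g=g_c$, for which $|J_N(g_c)|\le Cn(c)/N$. Then $|\Delta^{ab}|\le C\limsup_Nn(c)/N$ almost surely. Letting $c\downarrow0$ and using Lemma A.2 gives $\Delta=0$.

**Step 4: conclusion.** By Lemma 3.3 and Step 3, $X_{\{1\}}$ has law $\mathcal N(0,\Gamma_1)$ and is independent of $X_\emptyset$. Their sum $G_\emptyset^1$ has law $\mathcal N(0,\Lambda_0)$. Dividing characteristic functions gives $X_\emptyset\sim\mathcal N(0,\Lambda_0-\Gamma_1)$.

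Because $Z^*$ was drawn from the unconditioned design, $X_{\emptyset,N}^1-X_{\emptyset,N}^0$ has the law of $S$. Hence $S$ has a centered Gaussian limit, whose variance is $V_\infty$ by uniform integrability. With (1), this proves part (a). ∎

### A.4. Proof of Theorem 3.2 in Section 3.1

Take any sequence of populations in $\mathcal Y_N$. Pass to a subsequence along which $V$, $V^\sharp$, $\kappa V^{\rm iso}$ and the probability of passing all converge.

Suppose first that the probability of passing tends to zero. Then the second case of (4) is used with probability tending to one. By (2), $\kappa V^{\rm iso}\ge\max(V,V_{\min})$. Coverage follows from (1), (6) and Chebyshev's inequality.

Otherwise, Theorem 3.1 applies. We claim that $\sqrt N$ times the half-length of (4) is at least $z_\alpha\sqrt{V^\sharp}-o_P(1)$. When the diagnostic passes, this is part (b). When it rejects, it follows from (2), (6) and $z_\alpha\le\alpha^{-1/2}$. Since $V^\sharp\ge\max(V,V_{\min})$, part (a) gives limiting coverage at least $1-\alpha$. ∎

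### A.5. Proof of Theorems in Section 4

**Proof of Theorem 4.1(a).** Given $k$ and $\theta$, we have $\|v\|_\infty\le2H$. The first term of (3) therefore tends to zero uniformly, by dominated convergence.

As a function of one ghost, $v=v_0+D(Z^l-P)$ with $D$ diagonal and $\|v_0\|_\infty,\|D\|\le CH$. The linear part of $q(v)$ in $Z^l-P$ has variance at most $CH^4/N$. The quadratic part has variance $H^4\cdot o(1)$ because the design is classical. By the Efron–Stein inequality over the $k$ ghosts, the second term of (3) is at most $\mathbb E[kH^4]\cdot o(1)$. ∎

**Proof of Theorem 4.1(b).** Let $\varepsilon_i(a)$ be $Y_i(a)$ minus its mean under $Q$. Given $Z$, the variables $\varepsilon_i=\varepsilon_i(Z_i)$ are independent and centered; call their variances $\sigma_i^2$. We have $\max_i|\hat e_i-\varepsilon_i|=O_P(N^{-1/2})$, so by (7) and (9) we may replace $\hat e$ with $\varepsilon$ in $T$ and $\hat V^{\rm off}$.

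Let $s^2=N^{-1}\sum_i\Sigma_{ii}h_i^2\sigma_i^2$, and write $\mathbb E_\varepsilon$ for the expectation over $\varepsilon$ alone. Since $\|\Sigma\|_F^2\le\lambda^2N$,
$$
\mathbb E_\varepsilon(q(v)-s^2)^2\le CH^4/N .
$$
By Lemma A.1, the variance of $s^2$ over the ghosts is at most $C^kH^4/N$. The second term of (3) thus has mean $O(1/N)$.

For $|x_i|\le1$, a third-order Taylor expansion of each factor gives
$$
\Big|\mathbb E_\varepsilon\exp\Big(\frac{\mathrm i}{\sqrt N}\sum_ix_ih_i\varepsilon_i\Big)-\exp\Big(-\frac1{2N}\sum_ix_i^2h_i^2\sigma_i^2\Big)\Big|\le\frac{CH^3}{\sqrt N}.
$$
Apply this with $x=Z^*-P$, and with $x=Z^*-Z^{**}$ for an independent copy $Z^{**}$. By Lemma A.1, $N^{-1}\sum_ix_i^2h_i^2\sigma_i^2$ is within $CH^2/\sqrt N$ in $L^2$ of $s^2$ and of $2s^2$, respectively. Hence
$$
\mathbb E_\varepsilon\chi(v)=e^{-s^2/2}\quad\text{and}\quad\mathbb E_\varepsilon|\chi(v)|^2=e^{-s^2},
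$$
each up to an error of at most $C(H^2+H^3)/\sqrt N$. The first term of (3) therefore has mean $O(N^{-1/2})$.

Finally, given $Z$, the form $\varepsilon^TM(Z)\varepsilon/N$ in (9) has mean zero and variance $O(1/N)$. Also $V^{\rm iso}\to V^Q$ by the law of large numbers. With (6), this gives $\hat V\to V^Q$. ∎

**Proof of Theorem 4.2.** Fix $\gamma\in(0,1)$. Let $Q^0$ be the independent model with the same marginals as $Q$, in which each unit follows the isotone coupling with probability $1-\gamma$ and the product coupling with probability $\gamma$. The observed data have the same law under $Q^0$ as under $Q$.

With $\varepsilon_i(a)$ as above, let
$$
s_i=\xi_i^1(Z)\varepsilon_i(1)-\xi_i^0(Z)\varepsilon_i(0),\qquad S'=N^{-1/2}\sum_is_i .
$$
The sum $S'+\sqrt N\tau$ is a function of the observed data. If $I_N$ has length at most $2\ell/\sqrt N$ and covers $\tau$, then $|D_N+S'|\le\ell$, where $D_N$ is a function of the data and of any auxiliary randomization.

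Write $O_i=(Z_i,Y_i(Z_i))$ and $\psi_i=\mathbb E^0[s_i\mid O_i]=\psi_{i,Z_i}(Y_i(Z_i))$. Each function $\psi_{ia}$ is bounded and has mean zero under $F^*_{W_ia}$. Along a subsequence,
$$
\frac1N\sum_i\mathbb E^0\psi_i^2\to\mathcal I,\qquad\frac1N\sum_i\mathbb E^0\mathrm{Var}^0(s_i\mid O_i)\to\nu^2,\qquad\mathcal I+\nu^2=V^Q+O(\gamma).
$$
The product component ensures that $\nu>0$. Averages of bounded functions of the $O_i$ concentrate, by independence given $Z$ and Lemma A.1.

For $t\in\mathbb R$, define $Q^t$ by adding to the law of unit $i$ the signed measure
$$
\frac t{\sqrt N}\big(\psi_{i0}(y_0)+\psi_{i1}(y_1)\big)\,F^*_{W_i0}(dy_0)\,F^*_{W_i1}(dy_1).
$$
The new law has density $1+tg_i/\sqrt N$ with respect to the old one, where $|g_i|\le C/\gamma$ and $\mathbb E^0[g_i\mid O_i]=\psi_i$. For large $N$, $Q^t$ is thus a probability law, and its likelihood ratio against $Q^0$ is bounded in $L^2$.

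Under $Q^0$ we have $V^\sharp\to V^Q>V_{\min}$, since $V^{\rm off}$ has mean zero and variance $O(1/N)$. So under $Q^t$, with probability tending to one, the population lies in $\mathcal Y_N$ and the length bound holds. Validity gives
$$
\liminf_NQ^t(|D_N+S'|\le\ell)\ge1-\alpha.\tag{15}
$$

Let $\Psi_N=N^{-1/2}\sum_i\psi_i$, which converges in law to $\mathcal N(0,\mathcal I)$ under $Q^0$. The likelihood ratio of the observed data is
$$
\prod_i(1+t\psi_i/\sqrt N)=\exp\big(t\Psi_N-t^2\mathcal I/2+o_P(1)\big).
$$
Given the data, the $s_i$ are independent under $Q^t$, with means $\psi_i+tN^{-1/2}\mathrm{Cov}^0(s_i,g_i\mid O_i)+O(1/N)$. Since $s_i$ has mean zero given the potential outcomes, $\mathbb E^0[s_ig_i]=0$. Hence $\mathbb E^0\mathrm{Cov}^0(s_i,g_i\mid O_i)=-\mathbb E^0\psi_i^2$. By the Berry–Esseen theorem, the law of $S'$ given the data is within Kolmogorov distance $o_P(1)$ of $\mathcal N(\Psi_N-t\mathcal I,\nu^2)$.

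Along a further subsequence, $(\Psi_N,D_N)$ converges in law under $Q^0$ to some $(\Psi,D)\in\mathbb R\times[-\infty,\infty]$. With $\zeta$ an independent standard normal, (15) becomes
$$
1-\alpha\le\mathbb E\Big[e^{t\Psi-t^2\mathcal I/2}\;\mathbb I\big(|D+\Psi-t\mathcal I+\nu\zeta|\le\ell\big)\Big]\qquad\text{for every }t .
$$
Integrate over $t\sim\mathcal N(0,L^2)$. The exponential factor defines a probability law under which $t$, given $(\Psi,D)$, is normal with variance $(\mathcal I+L^{-2})^{-1}$. A normal law gives an interval of fixed length the most mass when the interval is centered at its mean. Therefore
$$
1-\alpha\le2\Phi\Big(\ell\big/\sqrt{\nu^2+\mathcal I^2/(\mathcal I+L^{-2})}\Big)-1 .
$$
Let $L\to\infty$ and then $\gamma\to0$. ∎

### A.6. Proofs for Section 5

**Proof of Proposition 5.1.** Fix $a,b$ and a collection $\mathcal M$ of $n\ge\delta N$ disjoint pairs. Let $\Xi$ be the number of pairs that receive $(a,b)$. All bounds below are uniform in $\mathcal M$.

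(a) Under the independent design, Hoeffding's inequality gives $\mathbb P(\Xi\le cN)\le e^{-c'N}$ for some $c,c'>0$. Multiplying by $e^{o(N)}$ leaves a bound that tends to zero.

(b) The mean of $\Xi$ is at least $\pi_0\delta N$. Each pair is independent of all but $o(N)$ other pairs, so $\mathrm{Var}\,\Xi=o(N^2)$.

(c) Harshaw et al. (2024) prove that the imbalance of the augmented covariates is sub-Gaussian with variance parameter one. Restricted to the first $N$ augmented coordinates, this states that
$$
\mathbb E\exp\big(x^T(2Z-\mathbf 1)\big)\le\exp\big(\|x\|^2/(2\phi)\big)\qquad\text{for all }x\in\mathbb R^N .
$$
Hence $\|\Sigma\|\le1/(4\phi)$. Correlations between distinct units are then at most $1/\phi-1$ in absolute value, so $\pi_{ij}^{ab}\ge(2-1/\phi)/4>0$.

For $(i,j)\in\mathcal M$, let $\sigma_i=2\mathbb I(Z_i=a)-1$, $\sigma_j=2\mathbb I(Z_j=b)-1$ and $y_{ij}=(\sigma_i-\sigma_j)/\sqrt2$. Then
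$$
4\Xi=2n-\|y\|^2+\sum_{(i,j)\in\mathcal M}(\sigma_i+\sigma_j),
$$
and the last sum is $O_P(\sqrt N)$. The coordinates of $y$ are orthonormal projections of $2Z-\mathbf 1$. Integrating the sub-Gaussian bound against a Gaussian vector gives $\mathbb Ee^{s\|y\|^2/2}\le(1-s/\phi)^{-n/2}$ for $0<s<\phi$. For any $c'\in(1/\phi,2)$, a small $s$ yields $\mathbb P(\|y\|^2>c'n)\to0$. So $4\Xi\ge(2-c')n-O_P(\sqrt N)$ with probability tending to one. ∎

**Proof of Corollary 5.3.** Apply Theorems 3.2 and 4.1(b) to the $N/2$ pairs. The quantile functions of $Y'(1)$ and $Y'(0)$ are $G^{-1}(u)/2$ and $-G^{-1}(1-u)/2$ almost everywhere, and their means cancel. With probabilities $1/2$, the pair-level value of $V^Q$ is the integral of the square of their sum, which is $V^{\rm pair}/2$. Rescaling from $N/2$ to $N$ gives the stated length.

For the lower bound, a competing interval may use both outcomes observed in a pair and not only their difference. In the proof of Theorem 4.2, let the observation under orientation $a$ be this vector of two outcomes, and let $\varepsilon_j(a)$ be the centered value of $Y_j'(a)$. The two orientations reveal disjoint sets of potential outcomes, so every coupling of the two vectors defines a population. In place of the isotone coupling, use any coupling that makes $Y_j'(0)$ and $Y_j'(1)$ comonotone. The rest of the proof is unchanged. ∎
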